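\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Tth}{\mathscr{T}}
\newcommand{\Txi}{T_{\xi}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\Tth\text{-}\mathsf{Cat}}
\newcommand{\CatSep}{\Tth\text{-}\mathsf{Cat}_{\mathrm{sep}}}
\newcommand{\CatCpl}{\Tth\text{-}\mathsf{Cat}_{\mathrm{cpl}}}
\newcommand{\Mod}{\Tth\text{-}\mathsf{Mod}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\kto}{\rightharpoonup}
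\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frX}{\mathfrak{X}}

\begin{document}

\title{Lawvere completion via Kleisli convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a strict topological theory $\Tth$, the structure of the L-completion of a $\Tth$-category is obtained as the Kleisli convolution of two explicit relations. This gives a short proof of the completion theorem of Hofmann and Tholen, with no exponentials, dual $\Tth$-categories or closure operators in the construction or in the proof of its universal property.
\end{abstract}

\maketitle

\section*{Introduction}

Lawvere \cite{Law} discovered that a point $p$ of the completion of a metric space $X$ amounts to an adjoint pair of modules $\varphi_p\dashv\psi_p$, which record the distances from $p$ and to $p$. The metric of the completion can be read off from these pairs:
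\[
d(p,q)=\inf_{x\in X}\bigl(\varphi_p(x)+\psi_q(x)\bigr).
\]
The units of the adjunctions give $d(p,p)=0$, and the counits give the triangle inequality.

Clementino and Hofmann \cite{CH1} carried Lawvere's notion of completeness over to lax algebras, which include topological spaces and approach spaces. The completion theorem in that setting is due to Hofmann and Tholen \cite[Theorems 4.11 and 4.14]{HT}. Let $\Tth$ be a strict topological theory whose monad satisfies $T1=1$. They prove that the L-complete objects form an epi-reflective subcategory of the L-separated $\Tth$-categories, with reflection the Yoneda functor $\yon:X\to\tilde X$ into the $\Tth$-category of right adjoint presheaves. They also show that L-completeness is equivalent to L-injectivity, and to the existence of a pseudo left-inverse of $\yon$.

Their proof descends along the inclusions $\tilde X\subseteq\hat X\subseteq(|X|\multimap\V)$. The quantale $\V$ is injective, so the exponential $|X|\multimap\V$ is injective and hence L-complete. A closure operator is then developed, and each of the two inclusions is shown to be closed. A later proof by Clementino and Hofmann \cite{CH2}, the most economical one known to us, needs neither the closure nor $T1=1$. It specializes a theory of relative cocompleteness to the class of right adjoint modules. It still rests on the exponential from \cite{Hof1}, on the description of modules as functors of two variables from \cite{CH1}, and on the Yoneda lemma of \cite{Hof2}.

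Here we show that the formula for $d(p,q)$ can replace all of this. The obstacle is that a $\Tth$-structure on $\tilde X$ must be defined at every element of $T\tilde X$, while the adjunctions concern only the points of $\tilde X$. Kleisli convolution supplies the missing values. We place the right adjoints side by side in a relation $\Psi$, and we place the left adjoints in a relation $\Phi$ which is $\bot$ away from the points. Then we put
\[
\tilde a=\Psi\circ\Phi.
\]
As for metric spaces, the units give reflexivity and the counits give transitivity. Moreover $\Psi$ is an invertible module, and the theorem follows formally. The argument occupies Section~\ref{completion} and does not assume $T1=1$. The only result it imports is Proposition~\ref{ext}, which is already needed to make modules into a category. Section~\ref{closure} is a comparison: it checks that our $\tilde X$ is the same $\Tth$-category as that of \cite{HT}, and recovers its description as an L-closure.

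For the identity monad, building the completion from adjoint pairs and proving it isomorphic to $X$ in the category of modules is classical. See Stubbe \cite[Section 7]{Stu}, and the presingleton spaces in Guti\'errez Garc\'ia and H\"ohle \cite[Section 6]{GH}. That argument is our model, and our contribution is the relation $\Phi$ which makes it work for $\Tth$-categories. Lemma~\ref{key} is akin to the observation in \cite{CH2} that adjointness can be tested pointwise. The rules of Section~\ref{prelim} are standard \cite{CH1,HT,Hof2}, and the argument for Lemma~\ref{extend} is that of \cite{HT}. We include their proofs.

\section{Preliminaries}\label{prelim}

\subsection{The theory $\Tth$}
Let $\V=(\V,\otimes,k)$ be a commutative unital quantale with internal hom $\multimap$. A \emph{$\V$-relation} $r:X\relto Y$ is a map $X\times Y\to\V$. These relations are ordered pointwise and composed by $s\cdot r(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$, and $r^\circ$ denotes the transpose of $r$. A map $f$ is read as the $\V$-relation with value $k$ on its graph and $\bot$ elsewhere, so that $1\le f^\circ\cdot f$ and $f\cdot f^\circ\le 1$. An element $y\in Y$ is read as a map from $1=\{\star\}$ to $Y$. Thus $r$ is determined by its columns $y^\circ\cdot r=r(-,y)$.

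We fix a \emph{strict topological theory} $\Tth=(\mathbb{T},\V,\xi)$ in the sense of \cite{Hof1}. This means that $\mathbb{T}=(T,e,m)$ is a monad on $\mathsf{Set}$, that $T$ takes pullbacks to weak pullbacks, and that the naturality squares of $m$ are weak pullbacks. Further, $\xi:T\V\to\V$ is a $\mathbb{T}$-algebra for which $k$ and $\otimes$ are homomorphisms, and the maps $\V^X\to\V^{TX}$, $\theta\mapsto\xi\cdot T\theta$, are monotone and natural with respect to direct images. For $r:X\relto Y$ one defines $\Txi r:TX\relto TY$ by
\[
\Txi r(\frx,\fry)=\bigvee\{\xi\cdot Tr(\frw)\mid \frw\in T(X\times Y),\ T\pi_1(\frw)=\frx,\ T\pi_2(\frw)=\fry\}.
\]
Until Section~\ref{closure}, we use the theory only through the following properties.

\begin{proposition}[\cite{Hof1}]\label{ext}
$\Txi$ is monotone and preserves composition and transposition. It satisfies $\Txi f=Tf$ for maps $f$, and for every $r:X\relto Y$,
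\[
e_Y\cdot r\le\Txi r\cdot e_X,\qquad m_Y\cdot\Txi^2r=\Txi r\cdot m_X.
\]
\end{proposition}

We write $Tf^\circ$ for $(Tf)^\circ$. Applying the last two formulas to $r^\circ$ and transposing gives
\begin{equation}\label{transposed}
r\cdot e_X^\circ\le e_Y^\circ\cdot\Txi r,\qquad \Txi^2r\cdot m_X^\circ=m_Y^\circ\cdot\Txi r.
\end{equation}

\subsection{$\Tth$-relations}
A \emph{$\Tth$-relation} $\alpha:X\kto Y$ is a $\V$-relation $TX\relto Y$. Its \emph{Kleisli convolution} with $\beta:Y\kto Z$ is
\[
\beta\circ\alpha=\beta\cdot\Txi\alpha\cdot m_X^\circ.
\]
This is monotone in $\alpha$ and preserves suprema in $\beta$.

\begin{lemma}
Kleisli convolution is associative, and $\alpha\circ e_X^\circ=\alpha\le e_Y^\circ\circ\alpha$. For a map $f$, whenever the types match,
\begin{equation}\label{slide}
\begin{gathered}
(f^\circ\cdot\beta)\circ\alpha=f^\circ\cdot(\beta\circ\alpha),\qquad
(\beta\cdot Tf^\circ)\circ\alpha=\beta\circ(f^\circ\cdot\alpha),\\
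\beta\circ(\alpha\cdot Tf)=(\beta\circ\alpha)\cdot Tf.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By $m_X\cdot Tm_X=m_X\cdot m_{TX}$ and \eqref{transposed},
\[
\gamma\circ(\beta\circ\alpha)
=\gamma\cdot\Txi\beta\cdot\Txi^2\alpha\cdot m_{TX}^\circ\cdot m_X^\circ
=\gamma\cdot\Txi\beta\cdot m_Y^\circ\cdot\Txi\alpha\cdot m_X^\circ
=(\gamma\circ\beta)\circ\alpha.
\]
Next, $\alpha\circ e_X^\circ=\alpha\cdot(m_X\cdot Te_X)^\circ=\alpha$, and $\alpha=\alpha\cdot e_{TX}^\circ\cdot m_X^\circ\le e_Y^\circ\circ\alpha$ by \eqref{transposed}. The first two rules in \eqref{slide} follow from the definition and the functoriality of $\Txi$. The third follows from \eqref{transposed} with $r=f$.
\end{proof}

\subsection{$\Tth$-categories and $\Tth$-modules}
A \emph{$\Tth$-category} $X=(X,a)$ consists of a set and a $\Tth$-relation $a:X\kto X$ with $e_X^\circ\le a$ and $a\circ a\le a$. A \emph{$\Tth$-module} $\varphi:(X,a)\kto(Y,b)$ is a $\Tth$-relation with $\varphi\circ a\le\varphi$ and $b\circ\varphi\le\varphi$. By the lemma, the last three inequalities are equalities. So modules form an ordered category $\Mod$ with identities $1_X^*=a$. In it, $\varphi\dashv\psi$ means $a\le\psi\circ\varphi$ and $\varphi\circ\psi\le b$. As in any ordered category, adjoints determine each other, right adjoints compose, and an isomorphism is both left and right adjoint to its inverse.

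For an arbitrary map $f:(X,a)\to(Y,b)$, put $f_*=b\cdot Tf$ and $f^*=f^\circ\cdot b$. By \eqref{slide},
\begin{equation}\label{restrict}
f^*\circ\psi=f^\circ\cdot\psi\qquad\text{for every module }\psi:Z\kto Y.
\end{equation}
The map $f$ is a \emph{$\Tth$-functor} if $f\cdot a\le b\cdot Tf$. Equivalent forms of this condition are $a\le f^\circ\cdot b\cdot Tf$ and $a\cdot Tf^\circ\le f^*$. These are the morphisms of the category $\Cat$.

\begin{lemma}\label{functor}
A map $f:(X,a)\to(Y,b)$ is a $\Tth$-functor precisely when $a\circ f^*\le f^*$. In that case $f_*$ and $f^*$ are modules, and $f_*\dashv f^*$.
\end{lemma}

\begin{proof}
We have $a\cdot Tf^\circ\le(a\cdot Tf^\circ)\circ b=a\circ f^*$ and $f^*\circ b=f^*$. Hence $a\cdot Tf^\circ\le f^*$ is equivalent to $a\circ f^*\le f^*$, and it makes $f^*$ a module. For a $\Tth$-functor $f$, \eqref{slide} gives
\[
a\le f^\circ\cdot b\cdot Tf=f^*\circ f_*,\qquad f_*\circ f^*=(b\cdot Tf\cdot Tf^\circ)\circ b\le b,\qquad b\circ f_*=f_*.
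\]
Therefore also $f_*\circ a\le f_*\circ f^*\circ f_*\le f_*$.
\end{proof}

In particular, $(g\cdot f)^*=f^*\circ g^*$ for $\Tth$-functors, by \eqref{restrict}. Let $E$ be the $\Tth$-category $(1,e_1^\circ)$, which equals $(1,k)$ when $T1=1$. Every $x\in X$ is a $\Tth$-functor $E\to X$, because $e_1^\circ\cdot Tx^\circ=x^\circ\cdot e_X^\circ\le x^*$.

\subsection{L-separation, L-completeness and L-injectivity}
We use the terminology of \cite{HT}. For $\Tth$-functors $f,g:X\to Y$, write $f\cong g$ if $f^*=g^*$. Call $f$ \emph{fully faithful} if $f^*\circ f_*=1_X^*$, \emph{L-dense} if $f_*\circ f^*=1_Y^*$, and an \emph{L-equivalence} if both hold. A $\Tth$-category $X$ is
\begin{itemize}
\item \emph{L-separated} if $f\cong g$ implies $f=g$ for $\Tth$-functors into $X$;
\item \emph{L-complete} if every right adjoint module $X\kto Z$ equals $f^*$ for some $\Tth$-functor $f:Z\to X$ (its left adjoint is then $f_*$);
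\item \emph{L-injective} if for every L-equivalence $i:A\to B$ and every $\Tth$-functor $f:A\to X$ there is a $\Tth$-functor $g:B\to X$ with $g\cdot i\cong f$.
\end{itemize}
The L-separated objects span the full subcategory $\CatSep$ of $\Cat$, and those which are also L-complete span $\CatCpl$.

\section{L-completion}\label{completion}

\subsection{The $\Tth$-category $\tilde X$}
Given a $\Tth$-category $X=(X,a)$, let $\tilde X$ be the set of right adjoint modules $X\kto E$. For a point $p:1\to\tilde X$, write $\psi_p$ for the module it names and $\varphi_p:E\kto X$ for the left adjoint of $\psi_p$. Define $\Tth$-relations $\Psi:X\kto\tilde X$, $\Phi:\tilde X\kto X$ and $\tilde a:\tilde X\kto\tilde X$ by
\[
p^\circ\cdot\Psi=\psi_p\quad(p\in\tilde X),\qquad
\Phi=\bigvee_{p\in\tilde X}\varphi_p\cdot Tp^\circ,\qquad
\tilde a=\Psi\circ\Phi.
\]
Let $\yon:X\to\tilde X$ be the map $x\mapsto x^*=a(-,x)$, so that $\yon^\circ\cdot\Psi=a$.

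\begin{lemma}\label{key}
One has $\Psi\circ a=\Psi$, \ $\Phi\circ\Psi\le a$ \ and \ $e_{\tilde X}^\circ\le\tilde a$.
\end{lemma}

\begin{proof}
For each $p\in\tilde X$ we have $\Phi\cdot Tp\ge\varphi_p\cdot Tp^\circ\cdot Tp\ge\varphi_p$. So \eqref{slide} gives
\begin{gather*}
p^\circ\cdot(\Psi\circ a)=\psi_p\circ a=\psi_p=p^\circ\cdot\Psi,\\
\Phi\circ\Psi=\bigvee_q(\varphi_q\cdot Tq^\circ)\circ\Psi=\bigvee_q\varphi_q\circ\psi_q\le a,\\
p^\circ\cdot\tilde a\cdot Tp=\psi_p\circ(\Phi\cdot Tp)\ge\psi_p\circ\varphi_p\ge e_1^\circ.
\end{gather*}
Evaluated at $(e_1(\star),\star)$, the last line reads $\tilde a(e_{\tilde X}(p),p)\ge k$.
\end{proof}

\begin{proposition}\label{equiv}
$\tilde X=(\tilde X,\tilde a)$ is a $\Tth$-category, and $\yon:X\to\tilde X$ is an L-equivalence with $\yon_*=\Psi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{key},
\[
\Psi\le e_{\tilde X}^\circ\circ\Psi\le\tilde a\circ\Psi=\Psi\circ\Phi\circ\Psi\le\Psi\circ a=\Psi.
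\]
Thus $\tilde a\circ\Psi=\Psi$, and applying $(-)\circ\Phi$ gives $\tilde a\circ\tilde a=\tilde a$. So $\tilde X$ is a $\Tth$-category and $\Psi$ is a module. Next, $\yon^*=\yon^\circ\cdot(\Psi\circ\Phi)=a\circ\Phi$. Hence $a\circ\yon^*=\yon^*$, and $\yon$ is a $\Tth$-functor by Lemma~\ref{functor}. Finally,
\[
\yon^*\circ\Psi=\yon^\circ\cdot\Psi=a,\qquad \Psi\circ\yon^*=\Psi\circ a\circ\Phi=\tilde a.
\]
So $\Psi$ is the inverse of $\yon^*$, and therefore equals its left adjoint $\yon_*$.
\end{proof}

\begin{proposition}\label{complete}
$\tilde X$ is L-complete and L-separated.
\end{proposition}

\begin{proof}
Let $\psi:\tilde X\kto Z$ be a right adjoint module. For any map $f:Z\to\tilde X$,
\[
f^*=\psi\iff f^\circ\cdot\Psi=\psi\circ\Psi\iff\forall z\in Z\,.\;\psi_{f(z)}=z^*\circ\psi\circ\Psi.
\]
For the first equivalence, apply $(-)\circ\Psi$ in one direction and $(-)\circ\Phi$ in the other. For the second, compare columns using \eqref{restrict}. Since $\Psi$ is invertible, $z^*\circ\psi\circ\Psi:X\kto E$ is a composite of right adjoints, and so is an element of $\tilde X$. Hence exactly one map $f$ satisfies $f^*=\psi$. It is a $\Tth$-functor by Lemma~\ref{functor}, because $\psi$ is a module. The existence of $f$ gives L-completeness, and its uniqueness gives L-separation.
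\end{proof}

\subsection{The universal property}

\begin{lemma}\label{extend}
Let $i:A\to B$ be an L-equivalence and $f:A\to Y$ a $\Tth$-functor. A $\Tth$-functor $g:B\to Y$ satisfies $g\cdot i\cong f$ precisely when $g^*=i_*\circ f^*$. Such a $g$ exists if $Y$ is L-complete, and there is at most one if $Y$ is L-separated.
\end{lemma}

\begin{proof}
The condition $g\cdot i\cong f$ says $i^*\circ g^*=f^*$, and $i_*$ is the inverse of $i^*$. The module $i_*\circ f^*$ is a composite of right adjoints, so the remaining claims follow from the definitions.
\end{proof}

\begin{theorem}\label{char}
For a $\Tth$-category $X$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is L-complete;
\item[(ii)] $X$ is L-injective;
\item[(iii)] $R\cdot\yon\cong1_X$ for some $\Tth$-functor $R:\tilde X\to X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{extend} gives (i)$\Rightarrow$(ii), and Proposition~\ref{equiv} gives (ii)$\Rightarrow$(iii). Assume (iii), and let $\psi:X\kto Z$ be a right adjoint module. By Proposition~\ref{complete}, $\psi\circ\yon^*=f^*$ for a $\Tth$-functor $f:Z\to\tilde X$. Then $(R\cdot f)^*=\psi\circ\yon^*\circ R^*=\psi\circ(R\cdot\yon)^*=\psi$.
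\end{proof}

\begin{theorem}\label{main}
Let $X$ be a $\Tth$-category. Every fully faithful L-dense $\Tth$-functor from $X$ to an object of $\CatCpl$ is a reflection of $X$ into $\CatCpl$, and $\yon:X\to\tilde X$ is such a functor. If $X$ is L-separated, then $\yon$ is injective and an epimorphism of $\CatSep$. In particular, $\CatCpl$ is epi-reflective in $\CatSep$.
\end{theorem}

\begin{proof}
For $\Tth$-functors into an L-separated object, $\cong$ is equality. So, by Lemma~\ref{extend}, a $\Tth$-functor into an object of $\CatSep$ has at most one extension along an L-equivalence, and it has exactly one if that object lies in $\CatCpl$. Propositions~\ref{equiv} and~\ref{complete} say that $\yon$ is an L-equivalence with codomain in $\CatCpl$. Lastly, $\yon(x)=\yon(x')$ means $x\cong x'$.
\end{proof}

A subset $j:S\hookrightarrow Y$ of a $\Tth$-category $(Y,b)$ will carry the restricted structure $j^\circ\cdot b\cdot Tj$.

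\begin{corollary}
The surjection $\yon:X\to\yon(X)$ is a reflection of $X$ into $\CatSep$.
\end{corollary}

\begin{proof}
The image $\yon(X)$ inherits L-separation from $\tilde X$. Let $f:X\to Y$ be a $\Tth$-functor with $Y$ L-separated, so that $Y\to\yon(Y)$ is an isomorphism. The extension $\tilde X\to\tilde Y$ of $\yon\cdot f$ maps $\yon(X)$ into $\yon(Y)$. This factors $f$ through $\yon(X)$, uniquely by surjectivity.
\end{proof}

\begin{examples}
Let $T1=1$, and put $l(p,x)=\varphi_p(x)$. Then $Tp=e_{\tilde X}\cdot p$, so $\Phi=l\cdot e_{\tilde X}^\circ$ and $\tilde a=\Psi\cdot\Txi l$. That is,
\[
\tilde a(\frp,q)=\bigvee_{\frx\in TX}\Txi l(\frp,\frx)\otimes\psi_q(\frx).
\]
(1) For metric spaces, this is the formula of the Introduction.

\noindent(2) For a topological space $X$, the $\varphi_p$ are the irreducible closed sets $A_p$, and $\psi_p$ is the set of ultrafilters converging to every point of $A_p$ (see \cite{CH1}). So $\frp$ converges to $q$ when some ultrafilter on $\{(p,x)\mid x\in A_p\}$ has $\frp$ as its first projection and has a second projection converging to every point of $A_q$. This describes convergence in the sobrification of $X$.
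\end{examples}

\section{L-closure}\label{closure}

We now compare $\tilde X$ with the object of the same name in \cite{HT}. Like that paper, this section assumes $T1=1$.

\subsection{Presheaves}
We first recall the definitions. The quantale is a $\Tth$-category with structure $(\frv,v)\mapsto\xi(\frv)\multimap v$ \cite{Hof1}. For $X=(X,a)$ and $r=\Txi a\cdot m_X^\circ$, put
\[
|X|=(TX,m_X),\qquad X^\op=(TX,e_{TX}^\circ\cdot\Txi r^\circ).
\]
By \cite{Hof1}, the set $F=(|X|\multimap\V)$ of $\Tth$-functors $|X|\to\V$ is a $\Tth$-category with structure
\[
c(\frp,\psi)=\bigwedge\{\xi\cdot T\ev(\frq)\multimap\psi(m_X\cdot T\pi_1(\frq))\mid\frq\in T(TX\times F),\ T\pi_2(\frq)=\frp\},
\]
where $\ev(\frx,\psi)=\psi(\frx)$. The subset $\hat X\subseteq F$ consists of those $\psi$ which are also $\Tth$-functors $X^\op\to\V$. The completion in \cite{HT} is the set of right adjoint modules in $\hat X$, with the restriction of $c$ as its structure.

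The next lemma unwinds these definitions. It is a special case of results in \cite{CH1,Hof2}.

\begin{lemma}\label{unwind}
\begin{enumerate}
\item The $\Tth$-functors $Y\to\V$ are the modules $E\kto Y$, and the elements of $\hat X$ are the modules $X\kto E$.
\item Let $j:S\hookrightarrow F$ be a subset with restricted structure $s$, and put $\ev_S=j^\circ\cdot\ev:X\kto S$. A $\Tth$-relation $\gamma:S\kto S$ satisfies $\gamma\le s$ precisely when $\gamma\circ\ev_S\le\ev_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Read a map $\theta:Y\to\V$ as a $\V$-relation $1\relto Y$. Since $T1=1$, the relation $\Txi\theta$ is the map $\xi\cdot T\theta$. So $\theta:(Y,b)\to\V$ is a $\Tth$-functor precisely when $b\cdot\Txi\theta\le\theta$, which is the condition for a module $E\kto Y$. Transposing, $\psi:TX\relto1$ lies in $\hat X$ precisely when
\[
\Txi\psi\cdot m_X^\circ\le\psi\qquad\text{and}\qquad\Txi(\psi\cdot r)\cdot e_{TX}\le\psi.
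\]
The first left-hand side is $e_1^\circ\circ\psi$. The second is $\psi\cdot r=\psi\circ a$, because $\xi\cdot e_\V=1_\V$.

(2) Group the terms defining $c$ according to $\frX=T\pi_1(\frq)$, and use $\Txi\ev_S=Tj^\circ\cdot\Txi\ev$. This gives
\[
s(\frp,\psi)=\bigwedge_{\frX\in TTX}\Txi\ev_S(\frX,\frp)\multimap\psi(m_X(\frX)).
\]
Hence $\gamma\le s$ is equivalent to $\gamma\cdot\Txi\ev_S\cdot m_X^\circ\le\ev_S$.
\end{proof}

\begin{proposition}\label{same}
The structure $\tilde a$ is the restriction of $c$ to $\tilde X\subseteq\hat X$. Thus $\yon:X\to\tilde X$ is the functor considered in \cite{HT}.
\end{proposition}

\begin{proof}
Take $S=\tilde X$ in Lemma~\ref{unwind}, so that $\ev_S=\Psi$. From $\tilde a\circ\Psi=\Psi$ we get $\tilde a\le s$. Conversely, $s\le s\circ\tilde a=s\circ\Psi\circ\Phi\le\Psi\circ\Phi=\tilde a$.
\end{proof}

\subsection{The L-completion as an L-closure}
The \emph{L-closure} $\overline M$ of a subset $M$ of a $\Tth$-category $Y$ consists of those $p\in Y$ such that $f(p)\cong g(p)$ for all $\Tth$-functors $f,g:Y\to Z$ that agree on $M$. The two test functors used below are those of \cite[Section 4.1]{HT}, written as modules.

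\begin{proposition}
In $\hat X$ one has $\tilde X=\overline{\yon(X)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{extend}, two $\Tth$-functors on $\hat X$ that agree on $\yon(X)$ have equivalent restrictions to $\tilde X$. Hence $\tilde X\subseteq\overline{\yon(X)}$.

For the converse, let $\hat a$ be the structure of $\hat X$, and let $h:X\to\hat X$ be $\yon$ followed by the inclusion. Then $h$ is fully faithful and $h^\circ\cdot\ev_{\hat X}=a$. Also $\ev_{\hat X}\circ a=\ev_{\hat X}$, since each column is a module. So, by Lemma~\ref{unwind} and \eqref{slide}, every $\Tth$-relation $\gamma:X\kto\hat X$ satisfies
\[
\gamma\le h_*\iff\gamma\cdot Th^\circ\le\hat a\iff\gamma\circ a\le\ev_{\hat X}\iff\gamma\le\ev_{\hat X}.
\]
Therefore $h_*=\ev_{\hat X}$, and each $p\in\hat X$ is the module $p^*\circ h_*$.

Now let $p\in\overline{\yon(X)}$. The modules $p_*$ and $h_*\circ h^*\circ p_*$ are $\Tth$-functors $\hat X\to\V$. They agree on $\yon(X)$, since restriction along $h$ is $h^*\circ(-)$ and $h^*\circ h_*=a$. So their values at $p$ are equivalent. Equivalent elements of $\V$ are equal, as $v^*(e_\V(k),\star)=v$. Consequently
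\[
1_E^*\le p^*\circ p_*=(p^*\circ h_*)\circ(h^*\circ p_*).
\]
Also $(h^*\circ p_*)\circ(p^*\circ h_*)\le h^*\circ h_*=a$. Hence $p^*\circ h_*$ is a right adjoint, that is, $p\in\tilde X$.
\end{proof}

\end{document}
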